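\documentclass[11pt]{article}
\usepackage[letterpaper,hmargin=1.3in,vmargin=1.45in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate,cite}
\usepackage[colorlinks,citecolor=blue,linkcolor=black]{hyperref}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\oo}{\overline}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{construction}{Construction}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\begin{document}

\title{A Direct Assignment of Orthogonal Sequences to the Hexagonal Cells of a CDMA System}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Zhang, Xie and Pasalic proved that, for $m\geq 3$ and $m\neq 4,5$, each cell of a hexagonal CDMA network can be given $2^{m-2}$ orthogonal binary sequences of length $2^m$, with adjacent cells orthogonal, re-use distance $D=4$, and correlation at most $2^{\lfloor (m+2)/2\rfloor}$ between distinct sequences. Their argument combines three constructions, treats odd and even $m$ separately, and specifies the assignments by diagrams. We give a short self-contained proof in which a single formula defines the sequences of a cell from its coordinates, for both parities of $m$. The verification consists of counting the solutions of two linear equations. The formula also covers $m=4$, and a small variant gives the same parameters for $m=5$.
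\end{abstract}

\section{Introduction}

In a synchronous code-division multiple-access (CDMA) system, the users of one cell and of its neighbours should hold orthogonal spreading sequences. More distant users can tolerate a small correlation, and cells that are far enough apart may hold the same sequence. The least distance at which this happens is the re-use distance $D$. For a given length $2^m$, one wants both $D$ and the number of sequences per cell to be large.

A single Hadamard matrix, divided into four parts, gives $2^{m-2}$ sequences per hexagonal cell with $D=2$. Smith, Hunt and Perkins \cite{SHP} increased the re-use distance by using four Hadamard matrices whose mutual correlations are at most $2^{\lfloor (m+2)/2\rfloor}$. As reported in \cite{ZXP}, the methods of \cite{SHP,HS} give $2^{m-3}$ sequences per cell for $D=4$, and $2^{m-2}$ when $m=3,9$. The main result of Zhang, Xie and Pasalic \cite{ZXP} is that $2^{m-2}$ is attainable for every $m\geq 3$ other than $4$ and $5$. They construct one family of vectorial semi-bent functions and a second family for even $m$, exhibit assignments for $m=3$ and $m=6$, and extend these to greater lengths by concatenation with vectorial bent functions. Later work on such sequence sets includes \cite{ZPZ,ZPLZX}.

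The purpose of this paper is to prove the result of \cite{ZXP} directly. We describe a set of sequences by a \emph{word}, which lists the Hadamard rows to be concatenated. Words that agree nowhere give orthogonal sets, and words that agree in one position give the permitted correlation. The cell with coordinates $(i,j)$ then receives the words
\[
(\varepsilon,z)\longmapsto(i+\varepsilon j,\;u+\xi_jz),\qquad \varepsilon\in\{1,2\},
\]
where the first entry is computed modulo $4$, the second is computed in a finite field, and $u$ runs through that field. These words are lines of slope $j$, and two of them meet at most once. For adjacent cells the first entries differ by $\pm1$, $\pm2$ or $\pm3$, so the lines do not meet at all. This is the whole argument.

The tools are not new. Lemma~\ref{lem} is the usual computation for Maiorana-McFarland functions \cite{McF}, which also underlies \cite{ZXP}. Combining Hadamard rows with lines that meet at most once is the idea behind the mutually unbiased bases of Wocjan and Beth \cite{WB}. Working in a product of two rings goes back to MacNeish's construction of orthogonal Latin squares \cite{Mac}, and our field factor does the job of the bent concatenation in \cite{ZXP}. What we add is the formula above, which makes the sequences and their assignment a single object, and its variant for $m=5$.

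The paper is arranged as follows. Section~\ref{sec:prel} fixes the notation. Section~\ref{sec:words} proves the only lemma we need and recovers from it the large family of orthogonal sets of \cite[Theorem~1]{ZXP}. The main result, Theorem~\ref{th:main}, depends on that lemma alone. It is proved in Section~\ref{sec:cells}, which also treats $m=5$ and compares the methods. Section~\ref{sec:conc} concludes.

\section{Preliminaries}\label{sec:prel}

Throughout, $m\geq 3$ and
\[
t=\lfloor (m+2)/2\rfloor,\qquad s=m-t,\qquad\text{so that}\quad 1\leq s\leq t-1 .
\]
The \emph{sequence} of a Boolean function $f:\F^m\to\F$ is $\oo f=\big((-1)^{f(v)}\big)_{v\in\F^m}$. The \emph{correlation} of two sequences is their real inner product $\oo f\cdot\oo g$, and they are \emph{orthogonal} if it vanishes. An \emph{orthogonal set} consists of pairwise orthogonal sequences. We write $S\bot S'$ if every member of $S$ is orthogonal to every member of $S'$.

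The sequences of the linear functions on $\F^m$ are the rows of the Sylvester-Hadamard matrix $\mathcal H_m$. A sequence is \emph{semi-bent} if its correlation with every row of $\mathcal H_m$, that is, every value of its Walsh-Hadamard transform, lies in $\{0,\pm2^t\}$.

We index the cells of the regular hexagonal tessellation by $(i,j)\in\Z^2$, the centre of the cell $(i,j)$ being $i\,(1,0)+j\,(-\frac12,\frac{\sqrt3}{2})$. Two cells are adjacent when their centres are at distance $1$, that is, when their indices differ by
\begin{equation}\label{eq:adj}
\pm(1,0),\qquad \pm(0,1)\qquad\text{or}\qquad\pm(1,1).
\end{equation}
Given an assignment of sequences to cells, the \emph{re-use distance} $D$ is the least distance between the centres of two different cells that have a sequence in common.

\section{Words and sets of orthogonal sequences}\label{sec:words}

Let $Y$ be a set of $2^s$ positions and $A$ an alphabet of $2^t$ letters. We identify $Y$ with $\F^s$ and $A$ with $\F^t$ by arbitrary fixed bijections. These serve only to define the dot products below, and need not respect any addition that $Y$ or $A$ may carry.

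\begin{definition}
A \emph{word} is a map $w:Y\to A$. Two words $w,w'$ \emph{meet} at $y$ if $w(y)=w'(y)$. To a word $w$ we attach the Maiorana-McFarland functions
\[
f_{w,\beta}(y,x)=w(y)\cdot x+\beta\cdot y,\qquad y\in\F^s,\ x\in\F^t,
\]
and the set of sequences $S(w)=\{\oo{f_{w,\beta}}\mid\beta\in\F^s\}$.
\end{definition}

The $2^t$ constant words give exactly the linear functions, and hence the rows of $\mathcal H_m$.

\begin{lemma}\label{lem}
Each $S(w)$ is an orthogonal set of $2^s$ sequences. If $w$ and $w'$ do not meet, then $S(w)\bot S(w')$. If they meet at exactly one position, then every correlation between $S(w)$ and $S(w')$ equals $\pm2^t$.
\end{lemma}

\begin{proof}
The sum $\sum_x(-1)^{(w(y)+w'(y))\cdot x}$ is $2^t$ if $w(y)=w'(y)$, and $0$ otherwise. Therefore
\[
\oo{f_{w,\beta}}\cdot\oo{f_{w',\beta'}}=2^t\sum_{y:\;w(y)=w'(y)}(-1)^{(\beta+\beta')\cdot y}.
\]
For $w=w'$ the last sum runs over all of $\F^s$ and vanishes when $\beta\neq\beta'$. In the other two cases it has no term and one term, respectively.
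\end{proof}

As a first application we recover the basic family of \cite{ZXP}. It is not used in Section~\ref{sec:cells}.

\begin{construction}\label{con:family}
Let $A=\FF_{2^t}$, and let $Y$ consist of any $2^s$ nonzero elements of $A$. For $c,\alpha\in A$, let $T_{c,\alpha}$ be the set $S(w)$ of the word $w(y)=cy+\alpha$.
\end{construction}

With $Y=\{1,\gamma,\ldots,\gamma^{2^s-1}\}$ for a primitive element $\gamma$, and with the identifications used in \cite[Construction~1]{ZXP}, these are the $2^{2t}$ sets defined there.

\begin{theorem}[{\cite[Theorem~1]{ZXP}}]\label{th:family}
The sets of Construction~\ref{con:family} have the following properties.
\begin{enumerate}[i)]
\item The sequences of $T_{c,\alpha}$ are semi-bent if $c\neq0$, and are rows of $\mathcal H_m$ if $c=0$.
\item Each $T_{c,\alpha}$ is an orthogonal set of $2^s$ sequences.
\item $T_{c,\alpha}\bot T_{e,\delta}$ if and only if $\alpha+\delta\notin(c+e)Y$. In particular, this holds if exactly one of the equalities $c=e$ and $\alpha=\delta$ holds.
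\item Each set is orthogonal to exactly $2^{2t}-2^m+2^s-1$ others. This number is $2^m+2^{(m-1)/2}-1$ for odd $m$, and $3\cdot2^m+2^{m/2-1}-1$ for even $m$.
\end{enumerate}
\end{theorem}

\begin{proof}
The words of two different pairs $(c,\alpha)$ and $(e,\delta)$ meet at $y$ when $(c+e)y=\alpha+\delta$, which has at most one solution. Lemma~\ref{lem} gives ii) and iii), and taking $e=0$ gives i). By iii), a given set is non-orthogonal to itself and to $2^s$ sets for each of the $2^t-1$ other slopes. This leaves $2^{2t}-1-2^s(2^t-1)$ sets, as stated in iv).
\end{proof}

\section{Assigning orthogonal sets to cells}\label{sec:cells}

\subsection{A single construction for odd and even $m$}

\begin{construction}\label{con:main}
For $m\geq6$ we have $t\geq4$. Let $K=\FF_{2^{t-2}}$, choose four distinct elements $\xi_0=0,\xi_1,\xi_2,\xi_3$ of $K$, and choose a subset $B\subseteq K$ with $2^{s-1}$ elements. For $m=3,4$ we have $s=1$. Let $K$ be $\{0\}$ and $\F$, respectively, let $B=\{0\}$, and let every $\xi_j$ be $0$.

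Put $Y=\{1,2\}\times B$ and $A=\Z_4\times K$. For $i,j\in\Z_4$ and $u\in K$, define
\[
w_{i,j,u}(\varepsilon,z)=(i+\varepsilon j,\;u+\xi_jz),
\qquad\quad
S_{i,j}=\bigcup_{u\in K}S(w_{i,j,u}).
\]
The cell $(i,j)\in\Z^2$ is assigned the set $S_{i,j}$, with the indices read modulo $4$.
\end{construction}

\begin{theorem}\label{th:main}
Let $m\geq3$ and $m\neq5$. The assignment of Construction~\ref{con:main} has the following properties.
\begin{enumerate}[i)]
\item Every cell holds an orthogonal set of $2^{m-2}$ sequences of length $2^m$.
\item The sets of adjacent cells are orthogonal to each other.
\item Any two distinct sequences have correlation $0$ or $\pm2^{\lfloor (m+2)/2\rfloor}$, and the re-use distance is $D=4$.
\item For each $j\in\Z_4$, the sequences of $\bigcup_iS_{i,j}$ are the rows of a Hadamard matrix. For $j=0$ this matrix is $\mathcal H_m$, and for $j\neq0$ its rows are semi-bent.
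\end{enumerate}
\end{theorem}

\begin{proof}
Let $(i,j,u)\neq(i',j',u')$. The two words meet at $(\varepsilon,z)$ if and only if
\begin{align}
(i-i')+\varepsilon(j-j')&=0\qquad\text{in }\Z_4,\label{eq:one}\\
(u-u')+(\xi_j-\xi_{j'})z&=0\qquad\text{in }K.\label{eq:two}
\end{align}

i) If $j=j'$, these equations would force $i=i'$ and $u=u'$, so the words do not meet. By Lemma~\ref{lem}, $S_{i,j}$ is an orthogonal set of $2^{t-2}\cdot2^s=2^{m-2}$ sequences.

ii) For adjacent cells, \eqref{eq:adj} shows that the left side of \eqref{eq:one} is $\pm1$, $\pm\varepsilon$ or $\pm(1+\varepsilon)$. None of these is $0$ modulo $4$, so the words do not meet.

iii) If $j\neq j'$, then \eqref{eq:one} cannot hold for both $\varepsilon=1$ and $\varepsilon=2$, since subtraction would give $j=j'$. Also \eqref{eq:two} holds for at most one $z\in B$, since $\xi_j\neq\xi_{j'}$ or $\#B=1$. So any two of the words meet at most once, and Lemma~\ref{lem} gives the correlations. As $2^t<2^m$, the sixteen sets $S_{i,j}$ are disjoint. Two cells therefore share a sequence exactly when their indices differ by an element of $4\Z^2$, which gives $D=4$.

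iv) We saw in i) that the words with a fixed $j$ do not meet, so they give $2^m$ orthogonal sequences. For $j=0$ they are the constant words, which give $\mathcal H_m$. All other sequences are then semi-bent by iii).
\end{proof}

\begin{example}
Let $m=3$, and let ${\bf r}_0,\ldots,{\bf r}_3$ be the rows of $\mathcal H_2$. The cell $(i,j)$ holds the two sequences $({\bf r}_a,\pm{\bf r}_b)$, where $a=i+j$ and $b=i+2j$ modulo $4$. The labels $ab$ are shown below, with the cell $(0,0)$ at the left end of the bottom row.
\[
\begin{array}{*{13}{c}}
00&&11&&22&&33&&00&&&&\\
&32&&03&&10&&21&&32&&&\\
&&20&&31&&02&&13&&20&&\\
&&&12&&23&&30&&01&&12&\\
&&&&00&&11&&22&&33&&00
\end{array}
\]
Neighbouring labels differ in both digits, and each label recurs at distance $4$. For larger $m$ the same two digits are the first entries of the words.
\end{example}

\begin{remark}
Three mutually adjacent cells hold at most $2^m$ sequences in total, because these sequences are pairwise orthogonal. Hence $2^{m-2}$ is the largest power of two that can be assigned to every cell.
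\end{remark}

\subsection{The case $m=5$}

This case lies outside the result of \cite{ZXP}. Here $s=2$ and $t=3$, so the field $K=\F$ is too small to supply four slopes. We use two further functions of $(i,j)$ instead.

\begin{construction}\label{con:five}
Write $i\in\Z_4$ as $i=p(i)+2h(i)$ with $p(i),h(i)\in\{0,1\}$. Let $Y=\{1,2,3,4\}$ and $A=\Z_4\times\F$. For $i,j\in\Z_4$ and $u\in\F$, let $w=w_{i,j,u}$ be the word
\begin{align*}
w(1)&=(i+j,\;u+h(j)), & w(2)&=(i+2j,\;u+h(j)),\\
w(3)&=(2i+j,\;u+h(i)), & w(4)&=(p(i)+2p(j),\;u).
\end{align*}
Define the sets $S_{i,j}$ and assign them to the cells as in Construction~\ref{con:main}.
\end{construction}

\begin{theorem}\label{th:five}
For $m=5$, Construction~\ref{con:five} satisfies i), ii) and iii) of Theorem~\ref{th:main}.
\end{theorem}

\begin{proof}
The two words of a cell have different second entries at every position. By \eqref{eq:adj}, words of adjacent cells have different first entries at every position. Lemma~\ref{lem} gives i) and ii).

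For iii) it suffices, as before, to show that $w_{i,j,u}$ and $w_{i',j',u'}$ meet at most once when $(a,b)=(i-i',j-j')\neq(0,0)$. A meeting at position $1$, $2$ or $3$ requires $a+b=0$, $a+2b=0$ or $2a+b=0$, respectively. Any two of these equations force $a=b=0$ in $\Z_4$, so at most one of them holds. If the words meet at position $4$, then $u=u'$ and $a,b\in\{0,2\}$. The three equations then give $(a,b)=(2,2)$, $(0,2)$ and $(2,0)$, respectively. In each case the second entries at that position differ, because $h(k+2)\neq h(k)$ for all $k\in\Z_4$. So there is no further meeting.
\end{proof}

\subsection{Comparison with earlier designs}

Table~\ref{tab} lists the parameters for $D=4$. In the range treated by \cite{ZXP}, Theorem~\ref{th:main} gives the same number of users, the same correlation values and the same type of sequences. Its proof needs no vectorial bent or semi-bent functions, no base assignments to be checked cell by cell, no step that extends the length, and no distinction between odd and even $m$.

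\begin{table}[ht]
\centering
\caption{Assignments with $D=4$ and correlation at most $2^{\lfloor (m+2)/2\rfloor}$}
\label{tab}
\medskip
\begin{tabular}{|l|c|l|}
\hline
Method & Users per cell & Values of $m$\\ \hline
\cite{SHP}, as reported in \cite{ZXP} & $2^{m-3}$ & general $m$\\ \hline
\cite{SHP,HS}, as reported in \cite{ZXP} & $2^{m-2}$ & $m=3,9$\\ \hline
\cite{ZXP}, Constructions 1 and 2 & $2^{m-2}$ & odd $m\geq3$, $m\neq5$\\ \hline
\cite{ZXP}, Constructions 3 and 2 & $2^{m-2}$ & even $m\geq6$\\ \hline
Theorem~\ref{th:main} & $2^{m-2}$ & all $m\geq3$, $m\neq5$\\ \hline
Theorem~\ref{th:five} & $2^{m-2}$ & $m=5$\\ \hline
\end{tabular}
\end{table}

For even $m=2k+2\geq 6$, the paper \cite{ZXP} also provides a pool of $2^{m/2+1}$ orthogonal sets of size $2^{m-2}$. Such a pool follows from Lemma~\ref{lem} as well. Take $Y=\FF_{2^k}$ and $A=\Z_4\times\FF_{2^k}$, and for each $a\in\Z_4$ and $c\in\FF_{2^k}$ collect the words $y\mapsto(a,u+cy)$ with $u\in\FF_{2^k}$. Two different words meet once if they have the same $a$ and different $c$, and otherwise not at all. Hence two of these sets are orthogonal exactly when their values of $a$ differ.

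We do not treat the side remarks of \cite{ZXP} on $D=8$ and on variable spreading factors. We have not been able to consult the full texts of \cite{ZPZ,ZPLZX}, so we claim no priority for the cases $m=4,5$.

\section{Conclusions}\label{sec:conc}

The assignment theorem of Zhang, Xie and Pasalic follows from one character sum and the two linear equations \eqref{eq:one} and \eqref{eq:two}, once the coordinates of a cell are used as the intercept and slope of a line. Together with the variant for $m=5$, this gives $2^{m-2}$ users per cell at re-use distance $4$ for every $m\geq3$.

\end{document}
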